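\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Uniform Asymptotics for Maximal Flat Periods on Semisimple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

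\begin{abstract}
We determine the mean square of the periods of Maass forms along a maximal flat in any compact locally symmetric space of noncompact type. We obtain an asymptotic formula in spectral windows of any fixed radius, uniformly in the direction of the spectral parameter. It shows that Harris' upper bound for $SL(n,\R)$ is sharp, and that among simple groups its logarithmic factors have analogues only for $SO(p,q)$ and $Sp(2n,\R)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=NAK$ be a connected semisimple Lie group of real rank $r$, with trivial centre and no compact factors. Let $\Gamma\subset G$ be a torsion-free cocompact lattice and $X=\Gamma\backslash G/K$. We identify $\mf a=\operatorname{Lie}A$ with its dual by the Killing form. Choose an orthonormal basis $(f_i)$ of $L^2(X)$ consisting of Maass forms. Their spectral parameters $\nu_i\in\mf a_\C$ are real in the tempered case, and we take $\Re\nu_i$ in the closed positive chamber $\mf a^+$. A maximal flat $F\subset G/K$ with stabilizer $\Gamma_F$ gives an immersed submanifold $Y=\Gamma_F\backslash F$ of $X$, which may or may not be compact. For a nonzero $b\in C_c^\infty(Y)$ we study the flat periods and their sums over spectral windows,
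\[
\mc P_i=\int_Y f_i(x)b(x)\,dx,\qquad S(\l,\delta)=\sum_{\norm{\Re\nu_i-\l}\le\delta}\abs{\mc P_i}^2\qquad(\l\in\mf a^+).
\]
Write $\beta$ for the Plancherel density, and put $\tilde\beta(\l)=\prod_{\alpha>0}(1+\abs{\alpha(\l)})^{m_\alpha}$, where $m_\alpha$ is the multiplicity of the restricted root $\alpha$.

Zelditch's Kuznecov formula \cite{zelditch} evaluates sums of squared periods ordered by Laplace eigenvalue. When $r>1$ it does not distinguish the directions of the spectral parameters. Michels \cite[Theorem 1.3]{michels} proved that $S(\l,\delta)\asymp\beta(\l)(1+\norm\l)^{-r}$ when $Y$ is compact, $b=1$, $\delta$ is large, and $\l\to\infty$ in a closed cone avoiding the walls and all proper subspaces spanned by roots. His theorem covers rank one and certain arithmetic quotients of $SL(p,\R)$ and $SU(k,p-k)$ with $p$ prime. The restriction on $X$ is there to exclude off-diagonal terms coming from intermediate Levi subgroups.

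Harris \cite[Theorem 1]{harris} treated all $\l$ for $SL(n,\R)$. He proved the upper bound $S(\l,1)\ll\tilde\beta(\l)(1+\norm\l)^{-n+1}L_n(\l)$, where $L_n$ is an explicit logarithmic factor which is large near the root lines, and for $n=4$ also near the Weyl translates of the line through $(1,1,-1,-1)$. He left open whether this bound is sharp.

We prove an asymptotic formula for every $G$. Its main term involves
\[
D(\l)=(2\pi)^{r/2}\int_K e^{-\norm{\pr(k.\l)}^2/2}\,dk,
\]
where $\mf g=\mf k+\mf p$ is the Cartan decomposition, $k.\l$ is the adjoint action and $\pr:\mf p\to\mf a$ is the orthogonal projection. To describe the size of $D$, suppose first that $\mf g$ is simple. Call a unit vector $\sigma\in\mf a$ \emph{exceptional} if it becomes a matrix of rank two under some isomorphism of $\mf g$ with one of
\begin{equation}\label{eq:list}
\mf{sl}(n,\R)\ \ (n\ge3),\qquad \mf{sp}(2n,\R)\ \ (n\ge2),\qquad \mf{so}(p,q)\ \ (2\le p\le q,\ q\ge3).
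\end{equation}
The set $\mc E$ of exceptional vectors is finite, and it is empty for all other $\mf g$. Put $\kappa_\sigma=r-1$ if $\sigma$ is proportional to a root, and $\kappa_\sigma=r-2$ otherwise. The second case arises only from $\mf{so}(p,p)$. With $\log'x=\log(2+x)$, define
\[
L(\l)=1+\sum_{\sigma\in\mc E}\left(\log'\frac{\norm\l}{1+\dist(\l,\R\sigma)}\right)^{\kappa_\sigma},\qquad \mc A(\l)=(1+\norm\l)^{-r}L(\l).
\]
For general $\mf g$, let $\l_j$ be the components of $\l$ in the simple factors and put $\mc A(\l)=\prod_j\mc A(\l_j)$.

\begin{thm}\label{thm:main}
Fix $\delta>0$.
\begin{enumerate}
\item[(a)] Uniformly for $\l\in\mf a^+$ we have $S(\l,\delta)\ll\tilde\beta(\l)\mc A(\l)$. If $\delta$ is large enough in terms of $X$, $Y$ and $b$, then $S(\l,\delta)\asymp\tilde\beta(\l)\mc A(\l)$ for all $\l\in\mf a^+$.
\item[(b)] For every fixed $\delta$, as $\min_j\norm{\l_j}\to\infty$ with $\l\in\mf a^+$,
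\[
S(\l,\delta)\sim\norm b_{L^2(Y)}^2\,D(\l)\int_{\substack{\nu\in\mf a^+\\ \norm{\nu-\l}\le\delta}}\beta(\nu)\,d\nu\ \asymp\ \tilde\beta(\l)\mc A(\l).
\]
\end{enumerate}
\end{thm}

For simple $G$ the only condition in (b) is $\norm\l\to\infty$, and $\l$ may lie on or near any wall or exceptional line. For nonsimple $G$ the minimum is needed: on a product of two surfaces, a small window can be empty for all $\l_1$ when $\l_2$ is fixed.

For $\mf{sl}(n,\R)$ we have $L\asymp L_n$, so Harris' bound is attained in every unit window far from the origin. His extra factor for $n=4$ comes from the isomorphism $\mf{sl}(4,\R)\simeq\mf{so}(3,3)$. In the same way, extra lines come from $\mf{sp}(4,\R)\simeq\mf{so}(2,3)$ and from triality for $\mf{so}(4,4)$. Although the bound on average cannot be improved, the resulting bound for a single period can. Letting $\delta\to0$ in (b) gives
\[
\abs{\mc P_i}^2=o\big(\tilde\beta(\l)\mc A(\l)\big)\qquad\text{for }\l=\Re\nu_i,\quad\min_j\norm{\l_j}\to\infty .
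\]
We do not give a rate of convergence here or in (b).

\subsection{Outline of the proof}

Like Harris, we use the pre-trace formula and then Duistermaat's theorem \cite{duistermaat} to reach an integral over $K\times\mf a$ with phase $\ip H{k.\l}$. In place of his induction on matrix minors, we integrate by parts in both variables and study the orbit $K.\l$ near a point where $\pr$ vanishes. The resulting integral converges unless a certain Hessian has rank two, and the inverse Cartan matrix shows that this happens only in exceptional directions. The analysis of these Hessians goes back to Duistermaat, Kolk and Varadarajan \cite{dkv}. Related pointwise estimates for spherical functions appear there and in \cite{marshall,hhh}, but we do not use them.

Small windows require kernels of large support, so we must also control the terms with $\gamma F\ne F$. Here we avoid stationary phase. The two flats give vectors in a principal series representation which are almost invariant under small elements of two different split tori. If they were correlated, one of them would survive averaging over the group generated by the tori, much as in the Mautner phenomenon \cite{moore}. That group contains a one-parameter root subgroup, and our Euclidean estimate shows that averaging over it leaves a negligible vector.

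\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries and Notation}

Implied constants may depend on $X$, $Y$, $b$, $\delta$ and fixed test functions, but never on $\l$. Put $\ell(\l)=\log'\min_j\norm{\l_j}$. Let $\Sigma$ be the set of restricted roots, $W$ the Weyl group, $\rho$ the half sum of positive roots with multiplicities, and $\theta$ the Cartan involution. We use the inner product $\ip UV=-\operatorname{tr}(\ad U\ad\theta V)$ on $\mf g$, the associated measures on $\mf a$ and $G/K$, and the probability measure on $K$. For $H,Z\in\mf p$ and $U\in\mf k$,
\begin{equation}\label{eq:adjoint}
\ip H{[U,Z]}=\ip{[H,U]}Z=\ip U{[H,Z]}.
\end{equation}
For $\alpha>0$ put $\mf k_\alpha=(1+\theta)\mf g_\alpha$ and $\mf p_\alpha=(1-\theta)\mf g_\alpha$, and let $Z_\alpha$ be the component of $Z\in\mf p$ in $\mf p_\alpha$.

After conjugating $\Gamma$ we may take $F=AK/K$, which we identify with $A$. Choose $b_0\in C_c^\infty(F)$ whose $\Gamma_F$-translates sum to $b$. Then
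\begin{equation}\label{eq:unfold}
\mc P_i=\int_Ff_ib_0,\qquad \norm b_{L^2(Y)}^2=\sum_{\gamma\in\Gamma_F}\int_F\overline{b_0(\gamma y)}\,b_0(y)\,dy .
\end{equation}

\subsection{Spherical Functions and the Trace Formula}

The standard facts recalled here can be found in \cite[Chapter IV]{helgason2}. For $\l\in\mf a$ the spherical function is a matrix coefficient $\varphi_\l(g)=\ip{\tau_\l(g)v}v$, where $v$ is a $K$-fixed unit vector in a unitary representation $\tau_\l$. The parameters $\nu_i$ lie in
\[
\Omega=\{\nu\in\mf a_\C:\ \bar\nu\in W\nu,\ \norm{\Im\nu}\le\norm\rho\}.
\]
By the Gindikin--Karpelevich formula $\beta\ll\tilde\beta$, and $\beta\asymp\tilde\beta$ on the set of points whose distance to the walls exceeds a fixed positive number. Thus the integral in Theorem \ref{thm:main}(b) is $\asymp\tilde\beta(\l)$.

A Paley--Wiener function on $\mf a_\C$ is the Fourier transform of an element of $C_c^\infty(\mf a)$. If $h$ is such a function and is $W$-invariant, it is the Harish-Chandra transform of
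\[
k_h=\frac1{\abs W}\int_{\mf a}h(\nu)\varphi_\nu\,\beta(\nu)\,d\nu .
\]
This fixes the normalization of $\beta$. The kernel $k_h$ is smooth, with support in a ball determined by the exponential type of $h$. The pre-trace formula \cite{selberg} reads $\sum_\gamma k_h(x^{-1}\gamma y)=\sum_ih(\nu_i)\overline{f_i(x)}f_i(y)$. For $g\in G$ and $b_1,b_2\in C_c^\infty(A)$ put
\[
Q_\l(g;b_1,b_2)=\int_A\int_A\varphi_\l(x^{-1}gy)\overline{b_1(x)}b_2(y)\,dx\,dy .
\]
Integrating the pre-trace formula against $\overline{b_0(x)}b_0(y)$ gives
\begin{equation}\label{eq:trace}
\sum_ih(\nu_i)\abs{\mc P_i}^2=\sum_{\gamma\in\Gamma}\frac1{\abs W}\int_{\mf a}h(\nu)Q_\nu(\gamma;b_0,b_0)\beta(\nu)\,d\nu .
\end{equation}
For $h$ of bounded exponential type, the terms on the right vanish outside a fixed finite set of $\gamma$. We now deduce the theorem from the following two lemmas.

\begin{lem}\label{lem:size}
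For all $\l\in\mf a$ we have $D(\l)\asymp\mc A(\l)$.
\end{lem}

\begin{lem}\label{lem:Q}
\begin{enumerate}
\item[(i)] For some $C$ and all $\l,\nu\in\mf a$, we have $D(\l+\nu)/D(\l)=1+O\big((1+\norm\nu)^C/\ell(\l)\big)$.
\item[(ii)] We have $Q_\l(g;b_1,b_2)\ll D(\l)$, uniformly for $b_1,b_2$ in bounded subsets of $C_c^\infty(A)$.
\item[(iii)] If $gF=F$, then $Q_\l(g;b_1,b_2)/D(\l)\to\int_F\overline{b_1(gy)}b_2(y)\,dy$ as $\ell(\l)\to\infty$.
\item[(iv)] If $gF\ne F$, then $Q_\l(g;b_1,b_2)/D(\l)\to0$ as $\ell(\l)\to\infty$.
\end{enumerate}
\end{lem}

For any Paley--Wiener function $h$, write $h_\l(\nu)=\sum_{w\in W}h(w\nu-\l)$.

\subsubsection{The upper bound}
Take a Paley--Wiener function $h^0$ with $h^0\ge0$ on $\mf a$ and $h^0(0)=1$, and put $h(\nu)=h^0(t\nu)$ with $t>0$ small. Then $h(\nu)=h(\Re\nu)+O(t)$ uniformly for $\norm{\Im\nu}\le\norm\rho$. The function $h_\l$ is real on $\Omega$, since $\overline{h_\l(\nu)}=h_\l(\bar\nu)$. If $t$ is small in terms of $\delta$, we therefore have $h_\l(\nu)\ge1/2$ for all $\nu\in\Omega$ with $\norm{\Re\nu-\l}\le\delta$. Applying \eqref{eq:trace} to $h_\l^2$ and using Lemma \ref{lem:Q}(i) and (ii), we get
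\begin{equation}\label{eq:upper}
S(\l,\delta)\ll\int_{\mf a}h_\l(\nu)^2D(\nu)\beta(\nu)\,d\nu\ll\tilde\beta(\l)D(\l).
\end{equation}
By Lemma \ref{lem:size} this is the upper bound in (a).

\subsubsection{The asymptotic formula}
Let $\mu$ be the measure on $\Omega$ obtained by placing a mass $\abs{\mc P_i}^2$ at $w\nu_i$ for each $i$ and each $w\in W$. Let $\mu^0$ be the measure $\norm b_{L^2(Y)}^2\beta(\nu)\,d\nu$ on $\mf a$. Fix a Paley--Wiener function $h$ and apply \eqref{eq:trace} to $h_\l$. Lemma \ref{lem:Q}, \eqref{eq:unfold} and dominated convergence give
\begin{equation}\label{eq:smooth}
\frac1{D(\l)}\int h(\nu-\l)\,d\mu(\nu)=\int h(\nu-\l)\,d\mu^0(\nu)+o(\tilde\beta(\l))\qquad(\ell(\l)\to\infty).
\end{equation}
To pass to a sharp cutoff in the presence of nontempered parameters, we use a density argument in the spirit of Sauvageot \cite{sauvageot}.

It is enough to prove (b) along a subsequence of any given sequence $\l^{(n)}$ with $\ell(\l^{(n)})\to\infty$. We may assume that for each $w$ the sequence $w\l^{(n)}-\l^{(n)}$ either converges or tends to infinity. The $w$ for which it converges form a subgroup $W_0$. Let $\xi_n$ be the average of $\l^{(n)}$ over $W_0$, so that $\l^{(n)}-\xi_n$ converges. Let $\mu_n$ and $\mu_n^0$ be the translates by $-\xi_n$ of $\mu/(\tilde\beta(\xi_n)D(\xi_n))$ and $\mu^0/\tilde\beta(\xi_n)$. By \eqref{eq:upper} these measures have uniformly polynomial growth, so we may assume that they converge vaguely to $\mu_\infty$ and $\mu_\infty^0$. The limits are $W_0$-invariant, and by \eqref{eq:smooth} they agree on all Paley--Wiener functions.

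If $\nu$ is bounded and $w(\nu+\xi_n)=\bar\nu+\xi_n$ with $n$ large, then $w\in W_0$ and $w\nu=\bar\nu$. Hence both limits are supported on
\[
\Omega_0=\{\nu:\ \bar\nu\in W_0\nu,\ \norm{\Im\nu}\le\norm\rho\}.
\]
The $W_0$-invariant Paley--Wiener functions restrict to a subalgebra of $C_0(\Omega_0/W_0)$ which separates points and has no common zero. It is closed under conjugation, because $\overline{h(\nu)}=\overline{h(\bar\nu)}$ on $\Omega_0$. By Stone--Weierstrass it is dense. For $h$ in this algebra, the finite measures $h\mu_\infty$ and $h\mu_\infty^0$ agree on the algebra and so are equal. Thus $\mu_\infty=\mu_\infty^0$, a measure on $\mf a$ with locally bounded density.

Let $B_n$ be the set of $\nu$ with $\dist(\Re\nu,W_0\l^{(n)})\le\delta$. The sets $B_n-\xi_n$ are defined by finitely many balls with convergent centres, and spheres are null for the limit measure. So $\mu(B_n)/D(\xi_n)-\mu^0(B_n)=o(\tilde\beta(\xi_n))$. For large $n$ the sets $wB_n$, $w\in W/W_0$, are disjoint, and hence
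\[
\mu(B_n)=\abs{W_0}S(\l^{(n)},\delta),\qquad \mu^0(B_n)=\abs{W_0}\,\mu^0\{\nu\in\mf a^+:\norm{\nu-\l^{(n)}}\le\delta\}.
\]
Since $D(\xi_n)\sim D(\l^{(n)})$, this proves (b).

\subsubsection{The lower bound for all $\l$}
If the lower bound in (a) fails for every $\delta$, there are $\l^{(n)}$ with $S(\l^{(n)},n)=o(\tilde\beta(\l^{(n)})D(\l^{(n)}))$. Passing to a subsequence, write $G=G'\times G''$, where every simple component of $\l^{(n)}$ belonging to $G'$ tends to infinity and the others are bounded. Either factor may be trivial. We use primes for the corresponding components, and abbreviate $\l^{(n)}$ to $\l$.

Apply \eqref{eq:trace} to $h_{\l'}(\nu')\widehat{k}(\nu'')$, where $h\ge0$ on $\mf a'$, $h(0)=1$, and $\widehat k$ is the Harish-Chandra transform of a fixed $k\in C_c^\infty(K''\backslash G''/K'')$. By our assumption, \eqref{eq:upper} and rapid decay, the spectral side is $o(\tilde\beta(\l)D(\l))$. Divide by $D(\l')\int h(\nu'-\l')\beta(\nu')\,d\nu'\asymp\tilde\beta(\l)D(\l)$ and apply Lemma \ref{lem:Q} to $G'$. In the limit we get
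\[
\sum_{\gamma:\ \gamma'F'=F'}\int_Fb_0(y)\int_{F''}k(x^{-1}\gamma''y'')\,\overline{b_0(\gamma'y',x)}\,dx\,dy=0 .
\]
Now take $k(g)=t^{-\dim F''}\chi(\dist(gK'',K'')/t)$, where $\chi$ is an even bump function with $\int_{\mf a''}\chi(\norm H)\,dH=1$, and let $t\to0$. The inner integral stays bounded. It tends to $\overline{b_0(\gamma y)}$ if $\gamma y\in F$, and to $0$ otherwise. Unless $\gamma F=F$, the first case occurs only for a null set of $y$. By \eqref{eq:unfold} we obtain $\norm b_{L^2(Y)}=0$, a contradiction. \qed

\subsection{Euclidean Approximation of Spherical Functions}

Duistermaat \cite[Equation 1.11]{duistermaat} showed that there is an analytic function $a$ on $\mf p$, independent of $\l$, for which
\begin{equation}\label{eq:duis}
\varphi_\l(e^V)=\int_Ke^{i\ip V{k.\l}}a(k^{-1}.V)\,dk\qquad(V\in\mf p).
\end{equation}
Necessarily $a(0)=1$. We will integrate this over $\mf a$, and also over
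\[
\mf s=\mf a+\R(E-\theta E),\qquad 0\ne E\in\mf g_\alpha .
\]
For simple $\mf g$, a unit vector $\omega\in\mf a$ and $T\ge2$, put
\[
\mc R(T,\omega)=T^{-1/3}+\sum_{\sigma\in\mc E}(\log T)^{\kappa_\sigma-1}(1+T\norm{\omega-\sigma})^{-\epsilon_0},
\]
where $\epsilon_0\in(0,1/2]$ is sufficiently small in terms of $\mf g$. Our main Euclidean estimate is the following.

\begin{lem}\label{lem:euclid}
Let $\mf g$ be simple, let $\mf v$ be $\mf a$ or $\mf s$, and let $c$ be a Schwartz function on $K\times\mf v$. If $\mf v=\mf a$, assume that $c(k,0)=0$ for all $k$. Then
\[
\int_K\int_{\mf v}e^{iT\ip V{k.\omega}}c(k,V)\,dV\,dk\ll T^{-r}\mc R(T,\omega),
\]
and the implied constant is bounded by a Schwartz seminorm of $c$.
\end{lem}

Lemmas \ref{lem:size} and \ref{lem:euclid} are proved in Section \ref{sec:bounds}. We first show that they imply Lemma \ref{lem:Q}.

\begin{proof}[Proof of Lemma \ref{lem:Q}(i)--(iii)]
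Suppose first that $\mf g$ is simple. Separating the cases $\norm{\omega-\sigma}\le T^{-1/2}$ and $\norm{\omega-\sigma}>T^{-1/2}$ shows that $\mc R(T,\omega)\ll L(T\omega)/\log T$. By Lemma \ref{lem:size}, the integral in Lemma \ref{lem:euclid} is therefore $O(D(\l)/\ell(\l))$ for $\l=T\omega$. This bound is trivial for $\norm\l\le2$. Now
\begin{equation}\label{eq:gauss}
D(\l)=\int_K\int_{\mf a}e^{i\ip H{k.\l}}e^{-\norm H^2/2}\,dH\,dk .
\end{equation}
The amplitude $(e^{i\ip H{k.\nu}}-1)e^{-\norm H^2/2}$ then gives (i). For smooth compactly supported $c$, the amplitudes $a(k^{-1}.H)c(H)-c(0)e^{-\norm H^2/2}$ on $\mf a$ and $a(k^{-1}.V)c(V)$ on $\mf s$ give, by \eqref{eq:duis},
\begin{align}
\int_{\mf a}\varphi_\l(e^H)c(H)\,dH&=D(\l)\big(c(0)+O(1/\ell(\l))\big),\label{eq:flat}\\
\int_{\mf s}\varphi_\l(e^V)c(V)\,dV&\ll D(\l)/\ell(\l).\label{eq:bigger}
\end{align}
The constants depend only on the support of $c$ and finitely many of its derivatives. For general $\mf g$, the functions $\varphi_\l$, $D$ and the spaces $\mf a$, $\mf s$ are products over the simple factors. Treating one factor at a time, we see that (i), \eqref{eq:flat} and \eqref{eq:bigger} remain true.

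Applying \eqref{eq:flat} to $c(H)=\int_A\overline{b_1(x)}b_2(xe^H)\,dx$ gives (ii) and (iii) for $g=1$. Since
\[
Q_\l(g;b_1,b_2)=\ip{\tau_\l(g)\tau_\l(b_2)v}{\tau_\l(b_1)v},
\]
Cauchy--Schwarz gives (ii) for all $g$. If $gF=F$, then $g$ acts isometrically on $F$, and a change of variables reduces (iii) to the case $g=1$.
\end{proof}

\subsection{Distinct Flats}

\begin{proof}[Proof of Lemma \ref{lem:Q}(iv)]
All limits are taken as $\ell(\l)\to\infty$. Write $\tau=\tau_\l$ and $u_l=D(\l)^{-1/2}\tau(b_l)v$ for $l=1,2$. These vectors are bounded, and we must show that $\ip{\tau(g)u_2}{u_1}\to0$.

Given $\epsilon>0$, choose a smooth, symmetric, compactly supported probability measure $p$ on $A$ with $\norm{p*b_l-b_l}_{L^2}<\epsilon$ for $l=1,2$. By (iii), eventually $\norm{\tau(p)u_l-u_l}<\epsilon$. Let $p'$ be the conjugate of $p$ by $g$, a measure on $A'=gAg^{-1}$. Then
\[
\ip{\tau(g)u_2}{u_1}=\ip{\tau(g)u_2}{\tau(p')\tau(p)u_1}+O(\epsilon).
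\]
So it suffices to prove that $\ip{Pu_1}{u_1}\to0$, where $P=\tau(p)\tau(p')^2\tau(p)$. The operator $P$ is positive, and the spectral theorem with H\"older's inequality gives $\ip{Pu_1}{u_1}^N\le\ip{P^Nu_1}{u_1}\norm{u_1}^{2N-2}$. It is therefore enough to show that $P^Nu_1\to0$ for one $N$.

The group $J$ generated by $A$ and $A'$ is path connected, so it is a connected Lie subgroup of $G$, possibly not closed \cite{yamabe}. The images of the analytic product maps $(A\times A')^N\to J$ cover $J$. By Sard's theorem one of them is a submersion at some point, and hence almost everywhere. For this $N$, the probability measure $M=(p*p'*p'*p)^{*N}$ is absolutely continuous on $J$, and $P^N=\tau(M)$.

The Lie algebra $\mf j$ of $J$ contains $\mf a$, so it is the sum of its $\mf a$-weight spaces. It also contains $\Ad(g)\mf a$, which differs from $\mf a$ because $gF\ne F$. An element of $\mf g$ which commutes with $\mf a$ and is $\ad$-diagonalizable over $\R$ belongs to $\mf a$. Hence $\mf j$ does not centralize $\mf a$, and it contains a nonzero $E\in\mf g_\alpha$ for some root $\alpha$. Thus $J$ contains $B=A\exp(\R E)$.

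Let $\epsilon'>0$. Translation is continuous on $L^1(J)$, so there is a smooth compactly supported probability measure $q$ on $B$ such that $M*q-M$ has total variation less than $\epsilon'$. Then
\[
\norm{P^Nu_1}\le\norm{\tau(q)u_1}+\epsilon'\norm{u_1},\qquad \norm{\tau(q)u_1}^2=\frac1{D(\l)}\int_B\varphi_\l\,dq_1,
\]
where $q_1=(q*b_1)^**(q*b_1)$ is a smooth compactly supported measure on $B$, independent of $\l$.

The subalgebra $\mf a+\R E+\R\theta E\simeq\mf{sl}(2,\R)\oplus\R^{r-1}$ is $\theta$-stable and meets $\mf p$ in $\mf s$. Its Iwasawa and Cartan decompositions show that $x\mapsto xK$ is a diffeomorphism from $B$ onto $\exp(\mf s)K/K$. The last integral is therefore of the form \eqref{eq:bigger}, and $\tau(q)u_1\to0$. As $\epsilon'$ was arbitrary, $P^Nu_1\to0$.
\end{proof}

\section{The coadjoint orbit $K.\l$}

Both $D$ and $\mc A$ are products over the simple factors, so from now on $\mf g$ is simple.

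\subsection{Preliminaries}\label{sec:prelim}

Fix a unit vector $\omega_0\in\mf a$ and a point $Z_0=k_0.\omega_0$ with $\pr Z_0=0$. Let $\mf a_0$, $\mf p_0$ and $\mf k_0$ be the centralizers of $Z_0$ in $\mf a$, $\mf p$ and $\mf k$. Let $K_0$ be the identity component of the stabilizer of $Z_0$ in $K$, and let $\mf q=[Z_0,\mf p]$ be the orthogonal complement of $\mf k_0$ in $\mf k$. The space $\mf a_0$ is the common kernel of the roots $\alpha$ with $(Z_0)_\alpha\ne0$. By \eqref{eq:adjoint}, the differential of $k\mapsto\pr(k.Z_0)$ at the identity has image $\mf a\cap\mf a_0^\perp$.

Decompose $\mf g=\bigoplus_\zeta\mf g^\zeta$ into weight spaces for $\mf a_0$. The symmetric operator $\ad Z_0$ preserves each $\mf g^\zeta$. Let $n_\zeta=n_{-\zeta}$ be its rank there. Let $\mc B$ contain one weight from each pair $\pm\zeta\ne0$ with $n_\zeta>0$.

\begin{lem}\label{lem:rank}
For $\zeta\in\mc B$, the operator $\ad Z_0$ has eigenvalues of both signs on $\mf g^\zeta$, so $n_\zeta\ge2$. The set $\mc B$ spans $\mf a_0^*$.
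\end{lem}

\begin{proof}
Since $\pr Z_0=0$, the element $Z_0$ is a sum of root vectors commuting with $\mf a_0$. Each acts nilpotently on $\mf g^\zeta$, so $\ad Z_0$ has trace zero there. This proves the first claim. If a nonzero $H\in\mf a_0$ were killed by $\mc B$, then $Z_0$ would commute with $[H,\mf g]$. The subalgebra generated by $[H,\mf g]$ is normalized by itself and by the centralizer of $H$. It is thus a nonzero ideal, and equals $\mf g$. This contradicts $Z_0\ne0$.
\end{proof}

\subsection{The general lower bound}

\begin{lem}\label{lem:lower}
Uniformly for unit vectors $\omega\in\mf a$ and $0<t\le1$, we have $\vol\{k:\norm{\pr(k.\omega)}\le t\}\gg t^r$.
\end{lem}

\begin{proof}
By compactness and the implicit function theorem, it suffices to find in each orbit $K.\omega_0$ a zero $Z_0$ of $\pr$ with $\mf a_0=0$. Zeros exist, because $\pr(K.\omega_0)$ is the convex hull of $W\omega_0$ by Kostant's theorem \cite{kostant}. Choose one with $\dim\mf a_0$ minimal, and suppose that $\mf a_0\ne0$.

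Take $\zeta\in\mc B$ and $H\in\mf a_0$ with $\zeta(H)=1$. Let $V$ range over a plane in $\mf g^\zeta$ spanned by two eigenvectors of $\ad Z_0$ with eigenvalues of opposite signs, and put $Z_1=\exp(V+\theta V).Z_0$. Taylor expansion gives
\[
\ip H{Z_1}=-\ip V{[Z_0,V]}+O(\norm V^3),\qquad [H,Z_1]=-(1+\theta)[Z_0,V]+O(\norm V^2).
\]
The first expression changes sign on every small circle around $0$. So there are arbitrarily small $V$ with $\ip H{Z_1}=0$ and $[H,Z_1]\ne0$. As $V+\theta V$ commutes with $\ker\zeta$, such a $Z_1$ is orthogonal to all of $\mf a_0$.

Let $K_1$ be the centralizer of $\mf a_0$ in $K$. For $Z\perp\mf a_0$, the map $m\mapsto\pr(m.Z)$ sends $K_1$ to $\mf a\cap\mf a_0^\perp$. For $Z=Z_0$ it is a submersion at the identity, since $\pr[U,Z_0]$ depends only on the component of $U$ in $\mf g^0$. Hence there is $m\in K_1$ near the identity with $\pr(m.Z_1)=0$. The point $m.Z_1$ is close to $Z_0$, so its centralizer in $\mf a$ lies in $\mf a_0$. This centralizer does not contain $H$, which contradicts minimality.
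\end{proof}

\subsection{The exceptional directions}

Call $\zeta\in\mc B$ a \emph{bridge} if $n_\zeta=2$ and $\zeta$ is not in the span of $\mc B\setminus\{\zeta\}$. There is then a unique $H_\zeta\in\mf a_0$ which is killed by $\mc B\setminus\{\zeta\}$ and satisfies $\zeta(H_\zeta)=1$.

\begin{lem}\label{lem:bridge}
Suppose that $\zeta$ is a bridge. Then $\omega_0\in\mc E$ and $\dim\mf a_0\le\kappa_{\omega_0}$. Moreover,
\begin{equation}\label{eq:span}
\max_{m\in K_0}\abs{\ip{H_\zeta}{m.\eta}}\gg\norm\eta\qquad\text{for }\eta\in\mf p_0\cap Z_0^\perp .
\end{equation}
\end{lem}

\begin{proof}
Write $H=H_\zeta$. Suppose $H'\in\mf a$ is killed by every root which kills $H$. Then $H'$ lies in $\mf a_0$ and is killed by $\mc B\setminus\{\zeta\}$, so $H'\in\R H$. We can therefore choose simple roots $\alpha_1,\dots,\alpha_r$ and an index $i$ such that $\alpha_i(H)>0$ and $\alpha_j(H)=0$ for $j\ne i$.

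Using the centralizer of $H$ in $K$, conjugate $Z_0$ to a vector $\xi\in\mf a$ with $\alpha_j(\xi)\ge0$ for $j\ne i$. Then $\xi\in W\omega_0$ and $\ip\xi H=0$. In particular $r\ge2$. On $\sum_{\alpha(H)>0}\mf g_\alpha$ the operator $\ad\xi$ has rank two, with one eigenvalue of each sign. Consequently exactly one positive root is negative on $\xi$, and it has multiplicity one. That root must be simple, so it is $\alpha_i$, and $2\alpha_i\notin\Sigma$. The reflection $\xi^+$ of $\xi$ in $\alpha_i$ is then dominant.

Write $\xi^+=\sum a_j\varpi_j$ in terms of the fundamental weights of the system of indivisible roots. We have $a_j\ge0$, $a_i>0$ and $\xi=\xi^+-a_i\alpha_i$. Let $c_{ji}$ be the coefficient of $\alpha_i$ in $\varpi_j$. These are the entries of the inverse Cartan matrix, and all are positive. The equation $\ip\xi H=0$ says that
\[
\sum_ja_jc_{ji}=a_i .
\]
Thus $c_{ii}\le1$, and in case of equality $\xi^+$ is proportional to $\varpi_i$. The values of $c_{ii}$ are as follows \cite[Plates I--IX]{bourbaki}. In type $A_{n-1}$ it is $i(n-i)/n$. In types $B_r$ and $C_r$ it is $i$ for $i<r$ and $r/2$ for $i=r$. In type $D_r$ it is $i$ for $i\le r-2$ and $r/4$ otherwise. In the exceptional types it is at least $4/3$. Using the identifications $A_3=D_3$ and $B_2=C_2$ and triality for $D_4$, we are left with two cases. In each we identify $\mf g$ from the table of multiplicities \cite[Chapter X, Table VI]{helgason1}.
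\begin{itemize}
\item The type is $A_{n-1}$ and $i$ is an end node. Since $m_{\alpha_i}=1$, we have $\mf g\simeq\mf{sl}(n,\R)$. Up to a scalar and a permutation, $H=e_1-\frac1n\sum e_j$. Then $\xi_1=0$, and $\xi_j\ne0$ for exactly two $j$. So $\xi$ is proportional to a root.
\item The type is $B_r$, $C_r$, $BC_r$ or $D_r$, and $\alpha_i=e_1-e_2$. Here $c_{ii}=1$, so $H\in\R e_1$ and $\xi\in\R e_2$. Since $e_1-e_2$ has multiplicity one, $\mf g$ is $\mf{so}(r,q)$ or $\mf{sp}(2r,\R)$ with its standard coordinates.
\end{itemize}
In both cases $\xi$, and hence $\omega_0$, is exceptional.

In both cases, too, the orbit of $H$ under the stabilizer $W_\xi$ spans $\mf a\cap\xi^\perp$, as one sees by permuting the coordinates in which $\xi$ vanishes. The connected centralizer of $\xi$ in $K$ contains representatives for $W_\xi$, and it conjugates into $\mf a$ any element of $\mf p$ commuting with $\xi$. This proves \eqref{eq:span}.

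Finally, $\dim\mf a_0\le r-1$ because $Z_0\notin\mf a$. If equality holds, then $\mf a_0=\ker\alpha$ for a root $\alpha$. Conjugating $Z_0$ into $\mf a$ by the centralizer of $\mf a_0$ in $K$ gives a vector orthogonal to $\ker\alpha$. So $\omega_0$ is proportional to a root and $\kappa_{\omega_0}=r-1$.
\end{proof}

\begin{lem}\label{lem:log}
For $\sigma\in\mc E$ and $0<t\le1/2$, we have $\vol\{k:\norm{\pr(k.\sigma)}\le t\}\gg t^r(\log1/t)^{\kappa_\sigma}$.
\end{lem}

\begin{proof}
Up to scaling, the orbits have the following descriptions. For $\mf{sl}(n,\R)$ we get the matrices $uv^{\mathsf T}+vu^{\mathsf T}$ with $u,v$ orthonormal. For $\mf{so}(p,q)$, identify $\mf p$ with the real $p\times q$ matrices; we get $uv^{\mathsf T}$ with $u,v$ unit vectors. For $\mf{sp}(2n,\R)$, identify $\mf p$ with the complex symmetric matrices; we get $-i(u+iv)(u+iv)^{\mathsf T}$ with $u+iv\in\C^n$ a unit vector. In each case $\mf a$ consists of real diagonal matrices, the pair $(u,v)$ has a smooth positive density, and the coordinates of $\pr$ are proportional to the products $u_jv_j$.

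We work near the base point given in the table. The entries of $(u,v)$ other than the omitted ones are local coordinates there.
\[
\begin{array}{l|l|l|l}
\mf g&\text{base point}&\text{omitted}&\text{quantities required to be }O(t)\\ \hline
\mf{sl}(n,\R)&(e_1,e_2)&u_1,v_1,v_2&u_2,\quad u_jv_j\ (3\le j\le n)\\
\mf{so}(p,q),\ p<q&(e_1,e_{p+1})&u_1,v_{p+1}&v_1,\quad u_jv_j\ (2\le j\le p)\\
\mf{so}(p,p)&(e_1,e_2)&u_1,v_2&v_1,\ u_2,\quad u_jv_j\ (3\le j\le p)\\
\mf{sp}(2n,\R)&(e_1,0)&u_1&v_1,\quad u_jv_j\ (2\le j\le n)
\end{array}
\]
With small enough constants these conditions imply $\norm{\pr(k.\sigma)}\le t$; in the first row we use $\sum u_jv_j=0$. Each row has $r$ conditions on disjoint sets of coordinates, and $\kappa_\sigma$ of them involve products. A linear condition contributes $\asymp t$ to the volume, and a product condition contributes $\asymp t\log(1/t)$.
\end{proof}

\section{Oscillatory Integral Bounds}\label{sec:bounds}

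\subsection{Dyadic shells}

Integration by parts (Lemma \ref{lem:parts}) will let us replace $e^{i\ip HZ}$ by a large negative power of
\[
\Phi(H,Z)=1+\abs{\ip HZ}+\sum_{\alpha>0}\abs{\alpha(H)}\norm{Z_\alpha}^2 .
\]

\begin{lem}\label{lem:shell}
There are $c_0>0$ and $N$ such that, for all unit vectors $\omega\in\mf a$ and all $R\ge2$,
\[
\int_{R\le\norm H\le2R}\ \int_{\norm{\pr(k.\omega)}\le c_0}\Phi(H,k.\omega)^{-2N}\,dk\,dH\ll\mc R(R,\omega).
\]
\end{lem}

\begin{proof}
The set of pairs $(k,\omega)$ with $\pr(k.\omega)=0$ is compact. Any neighbourhood of it contains the set $\norm{\pr(k.\omega)}\le c_0$ for some $c_0>0$. So we may restrict $(k,\omega)$ to a small neighbourhood of one such pair $(k_0,\omega_0)$, and use the notation of Section \ref{sec:prelim}. Put $Z=k.\omega$.

We first reduce to $H\in\mf a_0$. Write $H=H_0+H_1$ with $H_0\in\mf a_0$ and $H_1\perp\mf a_0$. The roots with $(Z_0)_\alpha\ne0$ give $\Phi(H,Z)\gg1+\norm{H_1}$. It follows that $\Phi(H_0,Z)\le\Phi(H,Z)+O(\norm{H_1})\ll\Phi(H,Z)$, and so
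\[
\Phi(H,Z)^{-2N}\ll(1+\norm{H_1})^{-N}\Phi(H_0,Z)^{-N}.
\]
For large $N$ the region $\norm{H_1}\ge R/2$ contributes $O(1/R)$. On the remaining region we integrate out $H_1$. We are left with the integral of $\Phi(H,Z)^{-N}$ over $k$ near $k_0$ and over $H\in\mf a_0$ with $R/2\le\norm H\le2R$.

Use the coordinates $k=e^Umk_0$, with $U\in\mf q$ small and $m\in K_0$ near the identity, in which $dk\asymp dU\,dm$. Then
\[
Z=e^U.(Z_0+m.\eta),\qquad \eta=k_0.(\omega-\omega_0)\in\mf p_0 .
\]
Let $U^\zeta$ be the component of $U$ in $\mf g^\zeta$. Lemma \ref{lem:coords} below gives
\[
\Phi(H,Z)\gg1+\abs{\ip H{m.\eta}}+\sum_\zeta(1+\abs{\zeta(H)})\norm{U^\zeta}^2 .
\]
The space $\mf q$ is the orthogonal sum of $\mf q\cap\mf g^0$ and the spaces $\mf q\cap(\mf g^\zeta+\mf g^{-\zeta})$ for $\zeta\in\mc B$, which have dimension $n_\zeta$. Integrating over $U$, we obtain the bound
\begin{equation}\label{eq:shell}
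\int_{K_0}\int_{\substack{H\in\mf a_0\\ R/2\le\norm H\le2R}}\frac{\Pi(H)}{(1+\abs{\ip H{m.\eta}})^2}\,dH\,dm,\qquad \Pi(H)=\prod_{\zeta\in\mc B}(1+\abs{\zeta(H)})^{-n_\zeta/2}.
\end{equation}
Split the domain according to which $\zeta\in\mc B$ maximizes $\abs{\zeta(H)}$. By Lemma \ref{lem:rank} this maximum is $\asymp R$, and all the exponents $n_{\zeta'}/2$ are at least $1$.

Suppose that $\zeta$ is not a bridge. Then either $n_\zeta\ge3$, or some basis of $\mf a_0^*$ contained in $\mc B$ omits $\zeta$. In either case there is a basis $\mc B'\subset\mc B$ with
\[
\Pi(H)\ll R^{-1/2}\prod_{\zeta'\in\mc B'}(1+\abs{\zeta'(H)})^{-1}.
\]
This part of \eqref{eq:shell} is $\ll R^{-1/2}(\log R)^r\ll R^{-1/3}$.

Suppose that $\zeta$ is a bridge, so that Lemma \ref{lem:bridge} applies. Use a basis $\mc B'\subset\mc B$ as coordinates on $\mf a_0$. It contains $\zeta$, and the dual vector to $\zeta$ is $H_\zeta$. Put $f(m)=\ip{H_\zeta}{m.\eta}$. Uniformly in $y\in\R$, the integral over the coordinate $x=\zeta(H)$ is
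\[
\ll\frac1R\int_{\abs x\ll R}(1+\abs{xf(m)+y})^{-2}\,dx\ll(1+R\abs{f(m)})^{-1}.
\]
The other coordinates contribute $\ll(\log R)^{\dim\mf a_0-1}\ll(\log R)^{\kappa_{\omega_0}-1}$. The function $f$ depends only on the component of $\eta$ orthogonal to $Z_0$, whose norm is $\asymp\norm{\omega-\omega_0}$. So $\norm f_\infty\gg\norm{\omega-\omega_0}$ by \eqref{eq:span}. By Lemma \ref{lem:sublevel}, this part of \eqref{eq:shell} is
\[
\ll(\log R)^{\kappa_{\omega_0}-1}(1+R\norm{\omega-\omega_0})^{-\epsilon_0},
\]
which is one of the terms of $\mc R(R,\omega)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:euclid}}

Let $\pr_{\mf v}$ be the orthogonal projection onto $\mf v$. Let $\chi$ be a smooth radial function on $\mf v$ which equals $1$ near $0$ and is supported in the ball of radius $c_0$. The inner integral is the Fourier transform of $c(k,\cdot)$ at $T\pr_{\mf v}(k.\omega)$. So we may insert the factor $\chi(\pr_{\mf v}(k.\omega))$ at a cost of $O(T^{-r-1})$. On its support $\norm{\pr(k.\omega)}\le c_0$.

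If $\mf v=\mf a$, put $c_1=c$. If $\mf v=\mf s$, note that the circle $K'=\exp\R(E+\theta E)$ fixes $\ker\alpha$ and rotates its orthogonal plane in $\mf s$. Pass to polar coordinates $V=m.H$ with $m\in K'$ and $H\in\mf a$, and replace $k$ by $mk$. This leaves the cutoff unchanged. We get an integral over $K\times\mf a$ in which $c$ is replaced by a constant multiple of
\[
c_1(k,H)=\abs{\alpha(H)}\int_{K'}c(mk,m.H)\,dm .
\]
In both cases $c_1$, and all its derivatives along $K$ and along the Euler vector field of $\mf a$, are rapidly decreasing and $O(\norm H)$.

Now replace $H$ by $H/T$ and apply Lemma \ref{lem:parts}. Summing Lemma \ref{lem:shell} over $R=2,4,8,\dots$, we find that the integral is
\[
\ll T^{-r}\Big(\frac1T+\sum_R\min\Big(\frac RT,\frac TR\Big)\mc R(R,\omega)\Big),
\]
where the first term accounts for $\norm H\le2$. Since $\mc R(R,\omega)\ll\max(R/T,T/R)^{1/2}\mc R(T,\omega)$, this is $\ll T^{-r}\mc R(T,\omega)$. \qed

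\subsection{Proof of Lemma \ref{lem:size}}

The claim is clear for bounded $\l$, so let $\l=T\omega$ with $T\ge2$. Put $T_\sigma=\min(T,\norm{\omega-\sigma}^{-1})$. As $\mc E=-\mc E$, we have $L(\l)\asymp1+\sum_\sigma(\log'T_\sigma)^{\kappa_\sigma}$. Let $d(t)=t^rD(t\omega)$. By \eqref{eq:gauss} and Lemma \ref{lem:euclid},
\[
t\,d'(t)=t^r\int_K\int_{\mf a}e^{it\ip H{k.\omega}}\norm H^2e^{-\norm H^2/2}\,dH\,dk\ll\mc R(t,\omega)\qquad(t\ge2).
\]
Integrating from $2$ to $T$ gives $d(T)\ll L(\l)$.

Lemma \ref{lem:lower} gives $d(T)\gg1$. For the lower bound we may therefore assume that some $T_\sigma$ exceeds a large constant. Then $\omega$ is bounded away from the other elements of $\mc E$, so $L(\l)\asymp(\log T_\sigma)^{\kappa_\sigma}$. Integrating from $T_\sigma$ to $T$ gives
\[
d(T)=d(T_\sigma)+O\big((\log T_\sigma)^{\kappa_\sigma-1}\big).
\]
Since $T_\sigma\norm{\omega-\sigma}\le1$, Lemma \ref{lem:log} gives
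\[
d(T_\sigma)\gg T_\sigma^r\vol\{k:\norm{\pr(k.\sigma)}\le1/T_\sigma\}\gg(\log T_\sigma)^{\kappa_\sigma}.
\]
Hence $d(T)\gg L(\l)$. \qed

\section{Lemmas}

It remains to supply the three calculations used in Section \ref{sec:bounds}. Choose orthonormal bases $(U_j)$ of $\sum\mf k_\alpha$ and $(V_j)$ of $\sum\mf p_\alpha$, indexed by $j\ge1$, together with roots $\alpha_j$ such that $U_j\in\mf k_{\alpha_j}$ and $[H,U_j]=\alpha_j(H)V_j$ for $H\in\mf a$. Let $U_j$ act on functions on $K$ by differentiating left translation. Let $\mc U_0$ be the Euler vector field on $\mf a$.

\begin{lem}\label{lem:parts}
Let $c$ be a function on $K\times\mf a$ whose derivatives $U_{j_1}\cdots U_{j_l}\mc U_0^mc$ exist, are continuous and decrease rapidly in $H$. Let $\abs c_N(k,H)$ be the largest of their absolute values for $l+m\le N$. Then, uniformly for unit vectors $\omega$,
\[
\int_K\int_{\mf a}e^{i\ip H{k.\omega}}c(k,H)\,dH\,dk\ll_N\int_K\int_{\mf a}\abs c_{2N}(k,H)\,\Phi(H,k.\omega)^{-N}\,dH\,dk .
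\]
\end{lem}

\begin{proof}
Extend $(V_j)$ by an orthonormal basis of $\mf a$, and set $\alpha_j=0$ for the new indices. With $Z=k.\omega$, put
\[
\phi=\ip HZ,\qquad s_j=(1+\alpha_j(H)^2)^{1/4},\qquad y_j=s_j\ip{V_j}Z,
\]
and put $\mc U_j=s_j^{-1}U_j$ for the original indices. Let $\mc S$ be the algebra of smooth functions of $H$ which are bounded together with all their iterated $\mc U_0$-derivatives. It contains $\mc U_0s_j/s_j$ and $\alpha_js_j^{-2}$. For $j\ge1$ we have
\[
\mc U_0\phi=\phi,\qquad\mc U_j\phi=\alpha_js_j^{-2}y_j,\qquad\mc U_jy_l=\sum_{l'}\ip{V_l}{[U_j,V_{l'}]}\frac{s_l}{s_js_{l'}}\,y_{l'} .
\]
A term in the last sum vanishes unless $\alpha_l=\pm\alpha_j\pm\alpha_{l'}$. In that case $s_l/(s_js_{l'})$ is bounded, and therefore lies in $\mc S$. So the $\mc S$-module generated by $\phi$ and the $y_l$ is stable under every $\mc U_j$, $j\ge0$.

Put $q=(1+\sum_{j\ge0}(\mc U_j\phi)^2)^{1/2}$. We have $y_j^2\le1+(\mc U_j\phi)^2$ for the original indices and $\abs{y_j}\le1$ for the new ones. Hence $q^2\gg\Phi$, and each element of the module is $O(q)$. It follows that the coefficients of
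\[
\mc L=q^{-2}\Big(1-i\sum_{j\ge0}(\mc U_j\phi)\,\mc U_j\Big),
\]
and all their iterated derivatives along the $\mc U_j$, are $O(1/q)$. Also $\mc Le^{i\phi}=e^{i\phi}$. The transpose of $\mc U_j$ is $-\mc U_j$ for $j\ge1$, and that of $\mc U_0$ is $-\mc U_0-r$. Integrating by parts $2N$ times gives an integrand which is $\ll q^{-2N}\abs c_{2N}$.
\end{proof}

For the next lemma we use the notation of Section \ref{sec:prelim}. Given $H\in\mf a_0$, define a norm on $\mf g$ by $\norm V_H^2=\sum_\zeta(1+\abs{\zeta(H)})\norm{V^\zeta}^2$, where the sum includes $\zeta=0$.

\begin{lem}\label{lem:coords}
Let $U\in\mf q$ and $\xi\in\mf p_0$ be sufficiently small in terms of $Z_0$, and let $Z=e^U.(Z_0+\xi)$. Then uniformly for $H\in\mf a_0$,
\[
\Phi(H,Z)\gg1+\norm U_H^2+\abs{\ip H\xi}.
\]
\end{lem}

\begin{proof}
We have $\norm{Z_0}_H=1$ and $\Phi(H,Z)\asymp\norm Z_H^2+\abs{\ip HZ}$. Since $[\mf g^\zeta,\mf g^{\zeta'}]\subset\mf g^{\zeta+\zeta'}$ and $(1+\abs x)^{1/2}$ is subadditive,
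\[
\norm{[V,V']}_H\ll\norm V_H\norm{V'}+\norm V\norm{V'}_H
\]
uniformly in $H$. For $0\le t\le1$ put $Z(t)=e^{tU}.(Z_0+\xi)$. Applying the last inequality repeatedly to each term of the exponential series gives
\[
\norm{Z(t)-Z_0-\xi-t[U,Z_0]}_H\ll(\norm U+\norm\xi)(\norm U_H+\norm\xi_H).
\]
The operator $\ad Z_0$ is symmetric and preserves each $\mf g^\zeta$. The vector $\xi$ is in its kernel and $U$ is in its image. Hence $\norm{\xi+[U,Z_0]}_H\asymp\norm\xi_H+\norm U_H$. For small $U$ and $\xi$ we can absorb the error term, and obtain
\[
1+\norm U_H+\norm\xi_H\ll\norm Z_H,\qquad\norm{Z(t)}_H\ll\norm Z_H .
\]
Finally $\ip H{Z_0}=0$, so \eqref{eq:adjoint} and Cauchy--Schwarz give
\[
\abs{\ip HZ-\ip H\xi}\le\int_0^1\abs{\ip{[H,U]}{Z(t)}}\,dt\le\norm U_H\max_t\norm{Z(t)}_H\ll\norm Z_H^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sublevel}
Let $\mc V$ be a finite-dimensional space of real-valued analytic functions on a compact connected Lie group. There is $\epsilon>0$ such that $\int(1+\abs f)^{-1}\ll(1+\norm f_\infty)^{-\epsilon}$ for all $f\in\mc V$.
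\end{lem}

\begin{proof}
Given $f_0$ with $\norm{f_0}_\infty=1$ and a point $m_0$, there are local coordinates and an $l\ge0$ with $\partial_1^lf_0(m_0)\ne0$. The same derivative is bounded away from zero for $(f,m)$ near $(f_0,m_0)$. A function on an interval whose $l$-th derivative is bounded away from zero, $l\ge1$, has absolute value at most $t$ on a set of measure $O(t^{1/l})$. By compactness there is thus an $\epsilon\in(0,1/2]$ with $\vol\{\abs f\le t\norm f_\infty\}\ll t^{2\epsilon}$ for all nonzero $f\in\mc V$. Take $t=\norm f_\infty^{-1/2}$.
\end{proof}

\end{document}
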